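\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Af}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gz}{\mathfrak z}
\newcommand{\mg}{\mathfrak g}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Affine faces of the higher analogues of $\Phi_{12}$]
{Affine faces of the higher analogues of the Borcherds modular form $\Phi_{12}$}
\author{Claude}
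\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko proved that at each of the $23$ Niemeier cusps the Borcherds form $\Phi_{12}$ vanishes with order equal to the Coxeter number and begins with an affine Weyl--Kac denominator. We extend this theorem to all root systems, using the modular forms $\Phi_f$ of singular weight and character $\det$ on the lattices $II_{n+2,2}$. For every irreducible root system $R$ of type $ADE$ and every $n\ge 16\rank R+32$ divisible by $8$, there is a cusp with root system $R$ at which $\Phi_f$ vanishes with order exactly $h(R)$. The first non-zero Fourier--Jacobi coefficient is the denominator of $\hat\mg(R)$ times a theta function of the remaining variables. Every integrable highest weight character occurs in the expansion at some cusp with root system $R$, and signed sums of translates of $\Phi_f$ give the other untwisted affine algebras. For $n=32$ the denominator of type $32A_1$ is itself a leading coefficient. The Borcherds product, which does not exist for $n>24$, is replaced by an inner product formula.
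\end{abstract}
\maketitle

\section{Modular forms of singular weight and affine Kac--Moody algebras}

Feingold and Frenkel \cite{FF} asked in 1983 how affine Lie algebras, hyperbolic Kac--Moody algebras and modular forms in several variables are related. Gritsenko \cite[Theorem 1.2]{G2} gave an answer for the denominator function $\Phi_{12}$ of the fake monster Lie algebra \cite{B}. At the cusp defined by a Niemeier lattice with root system $R\ne\emptyset$, the order of $\Phi_{12}$ is the Coxeter number of $R$. The first non-zero Fourier--Jacobi coefficient is, up to sign, the Weyl--Kac denominator of $\hat\mg(R)$. The proof reads this off from the Borcherds product.

Sun, Wang and Williams found all that this method can give. Exactly $81$ affine Lie algebras \cite{SWW1} and four more superalgebras \cite{SWW2} arise in this way from holomorphic Borcherds products of singular weight on lattices $2U\oplus L$. Their finite root systems have rank at most $24$. In signature $(l,2)$ with $l>26$ there are no such products \cite{WW}.

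In this paper we show that the relation found by Gritsenko persists without a product expansion, and that it then reaches every untwisted affine Lie algebra.

Let $n=2k\ge 24$ be divisible by $8$. The one-dimensional cusps of $\Orth^+(II_{n+2,2})$ correspond to the decompositions
$$
II_{n+2,2}=U\oplus U_1\oplus L,
$$
where $U$ and $U_1$ are hyperbolic planes and $L$ is a positive definite even unimodular lattice of rank $n$. (Our bilinear form is the negative of that in \cite{G2}.) We put $Q(x)=\frac12(x,x)$ and call the vectors with $Q(x)=1$ roots. We write $q=e^{2\pi i\tau}$, $\zeta^\ell=e^{2\pi i(\ell,\gz)}$ and $s=e^{2\pi i\omega}$.

Fix a normalized Hecke eigenform $f=\sum a(m)q^m\in S_k(\SL_2(\ZZ))$ with $L(k/2,f)\ne0$. There is one for every $n$, because $\Delta E_4^{(k-12)/4}$ is positive on the imaginary axis. M\"uller and Scheithauer \cite{MS} attached to $f$ a non-zero modular form of singular weight
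$$
\Phi_f=\sum_{m\ge0}\phi_m^L(\tau,\gz)s^m\in M_k(\Orth^+(II_{n+2,2}),\det)
$$
whose boundary values $\phi_0^L$ are multiples of $f$. We define it precisely in \S2. It changes sign under the reflection in every root, so $\Phi_\Delta$ is a multiple of $\Phi_{12}$ by the Koecher principle.

Let $R\neq\emptyset$ be a root system of type $ADE$ and rank $r$, with Weyl group $W(R)$ and Weyl vector $\rho$. Let $h=h(R)$ be the largest of the Coxeter numbers $h_i$ of its components. The set
$$
\cA_m=\{\mu\in(\ZZ R)^\vee\mid 0<(\mu,\alpha)<m\ \text{ for all }\alpha\in R_+\}
$$
is empty exactly when $m<h$, and $\cA_h=\{\rho\}$ if all $h_i$ are equal. The Weyl--Kac formula \cite[Chapters 12--13]{Ka} states that for $\mu\in\cA_m$
\begin{equation}\label{WK}
\sum_{w\in W(R)}\det(w)\sum_{x\in w\mu+m\ZZ R}q^{Q(x)/m}\zeta^x=\vartheta_R\,\chi_{\mu,m},
\qquad
\vartheta_R=\eta^r\prod_{\alpha\in R_+}\frac{\vartheta(\tau,(\alpha,\gz))}{\eta}.
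\end{equation}
Here $\vartheta$ is the odd Jacobi theta-series and $\vartheta_R$ is the denominator of $\hat\mg(R)$. The function $\chi_{\mu,m}$ is the normalized character of the integrable module with highest weight $\mu-\rho$ and levels $m-h_i$. If $R\subset L$, we write $\gz=\gz'+\gz''$ with $\gz'\in\CC R$ and $\gz''\perp R$.

\begin{proposition}\label{shape}
Let $L$ have root system $R$. Then $\phi_m^L=0$ for $m<h(R)$, and
$$
\phi^L_m(\tau,\gz)=\vartheta_R(\tau,\gz')\sum_{\mu\in\cA_m}\chi_{\mu,m}(\tau,\gz')\,\psi^L_{\mu,m}(\tau,\gz'').
$$
The $\psi^L_{\mu,m}$ are theta functions of weight $(n-r)/2$. For $r=n$ they are constants.
\end{proposition}

This is a formal consequence of the anti-invariance. The problem is to show that the permitted terms do not vanish, and this is our main result.

\begin{theorem}\label{main}
Let $R$ be any non-empty root system of type $ADE$ and rank $r$, and let $n\ge16r+32$.

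{\rm(a)} There is an even unimodular lattice $L$ of rank $n$ with root system exactly $R$ such that $\Phi_f$ vanishes with order exactly $h(R)$ at the cusp $L$. If the components of $R$ have the same Coxeter number, then
$$
\Phi_f(\tau,\gz,\omega)=\eta(\tau)^r\prod_{\alpha\in R_+}\frac{\vartheta(\tau,(\alpha,\gz))}{\eta(\tau)}\;\psi(\tau,\gz'')\,e^{2\pi i h(R)\omega}+\dots
$$
with a non-zero theta function $\psi$ of weight $(n-r)/2$.

{\rm(b)} More generally, for every $m\ge h(R)$ and every $\mu\in\cA_m$ there is a lattice $L$ with root system exactly $R$ such that $\psi^L_{\mu,m}\ne0$.

{\rm(c)} Let $\mg$ be any simple Lie algebra, with Weyl group $W$, dual Coxeter number $h^\vee$ and affine denominator $\vartheta_\mg$, and let $R$ be its system of long roots. At a suitable cusp $L\supset R$ we have, with $\psi\neq 0$,
$$
\sum_{w\in W}\det(w)\,\Phi_f(\tau,w\gz'+\gz'',\omega)=\vartheta_\mg(\tau,\gz')\,\psi(\tau,\gz'')\,e^{2\pi ih^\vee\omega}+\dots
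$$
\end{theorem}

The sum in (c) is a modular form of singular weight and character $\det$ for the stable orthogonal group of $2U\oplus\ZZ R\oplus R_L^\perp$. For root systems of full rank we prove the following.

\begin{theorem}\label{complete}
{\rm(a)} Let $n=32$. There is a lattice $L$ with root system $32A_1$ at which the first non-zero Fourier--Jacobi coefficient of $\Phi_f$ has index $2$ and is a constant multiple of $\vartheta_{32A_1}$.

{\rm(b)} Let $n=24$. At a Niemeier cusp with root system $R\neq\emptyset$ we have $\phi^L_m\ne0$ for all $m\ge h(R)$.
\end{theorem}

Part (a) is Gritsenko's statement, with no additional factor, for an algebra outside the lists of \cite{SWW1} and \cite{SWW2}. For prime $m$, part (b) is equivalent to the theorem of Chenevier and Lannes \cite{CL} on the $p$-neighbours of the Leech lattice.

We do not claim that the bound $16r+32$ is optimal, but some restriction is necessary. For $L=4E_8$ the order is greater than $30$, because $30$ does not divide $Q(\rho)=1240$. We do not know whether the analogue of Theorem \ref{complete}(a) holds for infinitely many $n$.

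The Fourier coefficients of $\Phi_f$ are given by a function $c$ on oriented even unimodular lattices (\S2). For $n>24$ we cannot evaluate $c$ at a given lattice. Instead, in \S3 we find an exact formula for its mean square over the lattices with a prescribed sublattice. The two theorems are proved in \S4.

\section{The Fourier--Jacobi expansions of $\Phi_f$}

\noindent{\bf 2.1. A Hecke eigenfunction on lattices.}
Let $V_0=E_8^{n/8}\otimes\QQ$ with a fixed orientation, and let $\cX$ be the set of even unimodular lattices in $V_0$. The symbol $\Orth(\cdot)$ denotes a group of rational points, and $\Af$ is the ring of finite adeles. The group $\Orth(V_{0,\Af})$ acts transitively on $\cX$. For a prime $p$ let $\beta=\beta_p$ be a root of $x^2-a(p)x+p^{k-1}$. By Deligne's theorem $|\beta|=p^{(k-1)/2}$.

We use the following consequence of the results of Ikeda \cite{I1} and B\"ocherer \cite{Bo} (see \cite[\S7.3]{CL} and \cite{MS}). Since $L(k/2,f)\neq0$, there is an $\Orth(V_0)$-invariant function $c^+$ on $\cX$ with two properties. First, it is an eigenfunction of the Hecke algebra of every $\Orth(V_0\otimes\QQ_p)$, with Satake parameter
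\begin{equation}\label{satake}
\{(\beta p^{-j})^{\pm1}\mid 0\le j<k\}.
\end{equation}
Second, the combination $\sum_{[L]} c^+(L)\theta_L^{(k)}/|\Orth(L)|$ of Siegel theta-series of degree $k$ is a non-zero multiple of the Ikeda lift of $f$.

The numbers $\pm1$ do not occur in \eqref{satake}. So this parameter lies under two different characters of the Hecke algebra of $\SO(V_0\otimes\QQ_2)$, and a reflection of $V_0$ interchanges them. Decompose $c^+=c_1+c_2$ accordingly and put $c=c_1-c_2$. Then $c\ne0$ has the parameters \eqref{satake}, and
$$
c(\gamma L)=\det(\gamma)\,c(L)\qquad(\gamma\in\Orth(V_0)).
$$
Thus $c$ is a function of oriented even unimodular lattices, and it vanishes on the lattices with roots. Moreover $c^+=Dc$ for a Hecke operator $D$ of $\SO(V_0\otimes\QQ_2)$.

For a subspace $E\subset V_0$ we always write $F=E^\perp$. We give $[F]=\Orth(F)\backslash\Orth(F_\Af)$ the invariant measure of volume one and put
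$$
B_E(L_1,L_2)=\int_{[F]}c(gL_1)\overline{c(gL_2)}\,dg .
$$
We normalize $c$ so that $B_0(L,L)=1$.

Let $X$ be a maximal isotropic subspace of $V_0\otimes\QQ_p$. Fix a Haar measure on $X$ in which some lattice has volume one, and put $\sigma_X(L)=\beta^j$ if $L_p\cap X$ has volume $p^j$. This is the spherical vector of a representation induced from a character of the stabilizer of $X$. It is a Hecke eigenfunction with the parameter \eqref{satake}.

\begin{lemma}\label{waves}
We have
\begin{equation}\label{B0}
B_0(L_1,L_2)=\prod_p\int_{\Orth(L_{2,p})}\frac{\sigma_{X}(\kappa L_1)}{\sigma_{X}(L_2)}\,d\kappa .
\end{equation}
If the lattices $L_i$ agree outside $p$ and $\sum t_i\sigma_X(L_i)=0$ for all $X$, then $\sum t_ic(L_i)=0$.
\end{lemma}

\begin{proof}
As functions of $L_1$, both sides of \eqref{B0} are Hecke eigenfunctions with the same eigenvalues. Both are invariant under the adelic stabilizer of $L_2$ and equal $1$ at $L_2$. Hence they coincide. In the second statement, \eqref{B0} gives $\sum_it_iB_0(L_i,L_j)=0$ for all $j$. So the locally constant function $g\mapsto\sum t_ic(gL_i)$ has norm zero.
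\end{proof}

\noindent{\bf 2.2. The modular form.}
Let $V=(U\oplus U_1)_\QQ\oplus V_0$, and let $\cZ$ be a point of the affine cone over the Hermitian domain of $V$. An orientation of $V$ induces one of $P^\perp/P$ for every isotropic plane $P$. For an even unimodular lattice $M\subset V$ we thus have the oriented lattice $M_P=(M\cap P^\perp)/(M\cap P)$. We regard $f$ as a function of degree $-k$ of lattices in $\CC$. For an isotropic line $l\subset V$ we define
\begin{equation}\label{PhiM}
\Phi_M(\cZ)=\sum_{P\supset l}c(M_P)\,f\bigl((\cZ,M\cap P)\bigr).
\end{equation}

Let $e\in U$ be a primitive isotropic vector. We write the vectors of $U_{1,\QQ}\oplus V_0$ as $u=(b,\ell,m)$, with $Q(u)=Q(\ell)-bm$. On the tube domain at $e$ we have $(u,Z)=b\tau+(\ell,\gz)+m\omega$. For $M=U\oplus K$ and $l=\QQ e$ the series \eqref{PhiM} becomes
\begin{equation}\label{Fourier}
\Phi_M(Z)=\sum_u\delta_K(u)\,c(K_u)\,e^{2\pi i(u,Z)} .
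\end{equation}
Here $u$ runs over the non-zero isotropic vectors with $b,m\geq0$, and $K_u=M_{\langle e,u\rangle}$. We put $\delta_K(u)=a(d)$ if $u$ is $d$ times a primitive vector of $K$, and $\delta_K(u)=0$ if $u\notin K$. The series converges because $c$ is bounded.

For non-proportional isotropic vectors $z,u\in U_{1,\QQ}\oplus V_0$ there is an isometry
$$
\iota_{z,u}:\ u^\perp/u\cong\langle z,u\rangle^\perp\cong z^\perp/z .
$$
It is induced by a reflection, so it reverses the orientation. We orient $V$ so that $z_0^\perp/z_0=V_0$ as oriented spaces, where $z_0=(1,0,0)$. If $K=U_1\oplus L$ and $m>0$, then $\iota_{z_0,u}K_u=L[\ell/m]$, where
$$
L[y]=\{x-jy\mid x\in L,\ j\in\ZZ,\ (x,y)-jQ(y)\in\ZZ\}.
$$
The lattice $L[y]_p$ depends only on $y$ modulo $L_p$. If $\ell$ is non-zero and isotropic modulo $p$, then $L[\ell/p]$ is the Kneser $p$-neighbour of $L$. We obtain $\phi_0^L=c(L)f$ and
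\begin{equation}\label{FJ}
\phi_m^L=-\sum_{\ell\in L,\ m|Q(\ell)}a\bigl(\gcd(Q(\ell)/m,\ell,m)\bigr)\,c(L[\ell/m])\,q^{Q(\ell)/m}\zeta^\ell\qquad(m>0).
\end{equation}

The next proposition is due to M\"uller and Scheithauer \cite{MS}, who use the analytic continuation of Eisenstein series. We include a short direct proof. We call a function on a finite quadratic module {\it self-dual} if it equals its unitary Fourier transform.

\begin{proposition}\label{modular}
The function $\Phi_M$ does not depend on $l$. It is a modular form of weight $k$ and character $\det$ for $\Orth^+(M)$. We denote it by $\Phi_f$.
\end{proposition}

\begin{proof}
The group $\Orth^+(M)$ is transitive on the isotropic lines. For $M=U\oplus U_1\oplus L$ it is generated by the Jacobi group and the involution $\tau\leftrightarrow\omega$ (see \cite[\S3]{G1}). The series \eqref{Fourier} transforms correctly under the stabilizer of $e$. By the theta transformation formula, it remains to show that the coefficient in \eqref{FJ} is a self-dual function of $y=\ell/m\in m^{-1}L/L$.

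The Fourier transform is the tensor product of its $p$-parts. Let $p^N\|m$. By Lemma \ref{waves} we may work over $\ZZ_p$ and replace $c$ by $\sigma_X$. Write $L_p=X_1\oplus X_2$ with $X_1=L_p\cap X$ and $X_2$ isotropic, and write $y=y_1+y_2$ accordingly. Let $p^t$ be the order of $y_2$ modulo $X_2$. Let $\nu\geq t$ be minimal such that $p^\nu y\in L_p$ and $p^\nu Q(y)\in\ZZ_p$.

The subgroup $X'=\{x\in X_1\mid(x,y_2)\in\ZZ_p\}$ has index $p^t$ in $X_1$. It has index $p^{\nu-t}$ in $L[y]_p\cap X=X'+\ZZ_pp^ty_1$. Hence
\begin{equation}\label{ratio}
\sigma_X(L[y])=\beta^{\nu-2t}\sigma_X(L).
\end{equation}
So the function to be considered, which is zero for $\nu>N$, is
$$
a(p^{N-\nu})\beta^{\nu-2t}=\sum_{j=0}^N\beta^{N-2j}A_j(y).
$$
Here $A_j(y)=p^{(j-t)(k-1)}$ if $t\le j$ and $p^{N-j+t}y_1\in X'$, and $A_j(y)=0$ otherwise.

Take the Fourier sum of $A_j$ over $y_1$ alone, with dual variable $y_2'\in p^{-N}X_2/X_2$. It equals $p^{Nk-j}$ if $y_2$ and $y_2'$ generate a group of order at most $p^j$, and $0$ otherwise. This function of $(y_2,y_2')$ is invariant under $(y_2,y_2')\mapsto(y_2',-y_2)$, which means that $A_j$ is self-dual.
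\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
We have $c(L)=0$, so $\phi_0^L=0$. Let $m>0$ and fix the component of $\ell$ orthogonal to $R$. The coefficient in \eqref{FJ} is then a function on $(\ZZ R)^\vee$ which is anti-invariant under $W(R)\ltimes m\ZZ R$. It vanishes on the walls, and every other orbit meets $\cA_m$ exactly once. Now apply \eqref{WK}. The coefficients of $\psi^L_{\mu,m}$ are the coefficients in \eqref{FJ} at the vectors $\ell$ which project to $\mu$.
\end{proof}

\noindent{\bf 2.3. Relations between Hecke operators.}
Let $\dim E=r$ and $V'=(U\oplus U_1)_\QQ\oplus E$, so that $V_0=E\oplus F$ and $V=V'\oplus F$. Suppose that $L_p$ and $M_p$ split according to these decompositions. We denote by $T_E$, $T_F$ and $T_{V'}$ the sums over the $p$-neighbours defined by the isotropic lines modulo $p$ in the respective summand.

\begin{lemma}\label{hecke}
We have
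\begin{align*}
\bigl((p-1)T_F+a(p)\bigr)c(L)&=p^{k-r}\bigl((p-1)T_E+a(p)\bigr)c(L),\\
\bigl((p-1)T_F+pa(p)\bigr)\Phi_M&=p^{k-r-2}\bigl((p-1)T_{V'}+pa(p)\bigr)\Phi_M .
\end{align*}
\end{lemma}

\begin{proof}
Define $A$ on $L/pL$ by $A(0)=a(p)c(L)$, by $A(x)=c(L[x/p])$ for isotropic $x\ne0$, and by $0$ elsewhere. We have just seen that $A$ is self-dual. The first identity is the Poisson formula for $A$.

The second identity can be checked on each term of \eqref{PhiM}. Fix $P$, and let $\bar P$ be the image of $M\cap P$ in $M/pM$. For isotropic $x\neq0$ in $M/pM$ let $\Psi(x)$ be the $P$-term of $\Phi_{M[x/p]}$. Let $\Psi(0)$ be $pa(p)$ times the $P$-term $c(M_P)f_P$ of $\Phi_M$, and let $\Psi=0$ elsewhere. It suffices to show that $\Psi$ is self-dual.

For a line $I\subset\bar P$ let $f_I$ be the value of $f$ on the preimage of $I$ in $M\cap P$. Then $\sum_If_I=p^{1-k}a(p)f_P$. From the definition of a neighbour we get, for isotropic $x\ne0$,
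$$
\Psi(x)=\begin{cases}
c(M_P)f_{\bar P\cap x^\perp},&x\notin\bar P^\perp,\\
c(M_P[x/p])f_P,&x\in\bar P^\perp\setminus\bar P,\\
p^kc(M_P)f_{\langle x\rangle},&x\in\bar P.
\end{cases}
$$
For an isotropic subspace $I$ with $\dim I^\perp/I=2j$ put $\cE_I=1_{I^\perp\cap\{Q=0\}}+p^{j-1}1_I$. This is a multiple of the sum of the characteristic functions of the maximal isotropic subspaces containing $I$, so it is self-dual. Let $\tilde A$ be the function $A$ of the lattice $M_P$, lifted to $\bar P^\perp$ and extended by zero. It is also self-dual. Finally
$$
\Psi=f_P\tilde A+c(M_P)\sum_{I}f_I\,(\cE_I-\cE_{\bar P}),
$$
where $I$ runs over the lines in $\bar P$.
\end{proof}

\section{An inner product formula}

In this section we express $B_E$ through the explicit function $B_0$. The result is an analogue of the Rallis inner product formula. For Siegel modular forms a formula of this kind was conjectured by Ikeda \cite{I2}; see Ito \cite{It} for its formulation with matrix coefficients.

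We begin with an estimate. Let $\Xi(L_1,L_2)$ be the right hand side of \eqref{B0} with $|\sigma_X|$ in place of $\sigma_X$. Then $|B_0|\le\Xi$.

\begin{lemma}\label{estimate}
Let $\dim E=r$ and $k\ge8r+8$. For every $L\in\cX$,
$$
\sum_{L'\ne L,\ L'\cap F=L\cap F}\Xi(L',L)<\frac17 .
$$
\end{lemma}

\begin{proof}
Put $L_0=L\cap L'$ and $d=[L:L_0]$. The lattice $L_0$ corresponds to a subgroup of index $d$ in $L/(L\cap F)\cong\ZZ^r$, and there are at most $d^r$ of these. The group $L'/L_0$ is a complement to $L/L_0$ in $L_0^\vee/L_0$. There are at most $|\Hom(L_0^\vee/L,L/L_0)|\le d^r$ complements. So each $d$ occurs at most $d^{2r}$ times.

Let $p^j\|d$. There is a hyperbolic basis $x_i,y_i$ of $L_p$ such that the vectors $p^{-j_i}x_i$, $p^{j_i}y_i$ form a basis of $L'_p$, where $j_1\ge j_2\ge\dots\ge0$, $\sum j_i=j$ and $j_i=0$ for $i>r$. The $\Orth(L_p)$-orbit of $L_p'$ has at least $p^{\sum2(k-i)j_i}\ge p^{2(k-r)j}$ elements. Each of them is reached from $L_p$ by $j$ neighbour steps.

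By \eqref{ratio}, the sum over all $p$-neighbours multiplies the positive function $|\sigma_X|$ by
$$
2p^{(k-1)/2}\,\frac{p^k-1}{p-1}\le p^{(3k+1)/2}.
$$
So the average of $|\sigma_X/\sigma_X(L)|$ over the orbit is at most $p^{j(3k+1)/2-2(k-r)j}$. This gives $\Xi(L',L)\le d^{2r-(k-1)/2}$. The sum in the lemma is therefore at most $\sum_{d\ge2}d^{-7/2}<1/7$.
\end{proof}

\begin{theorem}\label{inner}
If $k\ge8\dim E+8$, then for all $L_1,L_2\in\cX$
$$
B_E(L_1,L_2)=\sum_{\gamma\in\Orth(E)}\det(\gamma)\,B_0(\gamma L_1,L_2),
$$
and the series converges absolutely.
\end{theorem}

\begin{proof}
The ratio $|\sigma_X(L_1)/\sigma_X(L_2)|$ is bounded in $X$ and equals $1$ for almost all $p$. Hence $\Xi(\gamma L_1,L_2)\le C\,\Xi(\gamma L_2,L_2)$. The stabilizer of $L_2$ in $\Orth(E)$ is finite, so Lemma \ref{estimate} gives the convergence.

By induction on $\dim E$ it suffices to prove the following. Let $\dim E=r$, $k>2r+8$, $0\ne w_0\in F$ and $E'=E\oplus\QQ w_0$. Then for all $L_1,L\in\cX$
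\begin{equation}\label{step}
B_{E'}(L_1,L)=\sum_{\gamma\in\Orth(E)\backslash\Orth(E')}\det(\gamma)\,B_E(\gamma L_1,L).
\end{equation}
We obtain \eqref{step} by computing a Fourier coefficient of an Eisenstein series in two ways.

\smallskip
{\it Step 1. A Klingen Eisenstein series.}
For $\cZ$ in the cone over the domain of $V'=(U\oplus U_1)_\QQ\oplus E$ put
$$
G_{M,L}(\cZ)=\int_{[F]}\Phi_{gM}(\cZ)\,\overline{c(gL)}\,dg .
$$
The integral is a finite sum. The function $G=G_{M,L}$ is a modular form of weight $k$ for a congruence subgroup of $\SO^+(V')$.

An isotropic vector of $V$ has isotropic projection to $V'$ only if it lies in $V'$. So by \eqref{PhiM} the isotropic part of the Fourier expansion of $G$ at a line $l\subset V'$ is $\sum_{l\subset P\subset V'}G_P$. Here $G_P$ is $f((\cZ,M\cap P))$ times a constant which is bounded in $P$. We claim that
\begin{equation}\label{klingen}
G=\sum_{P\subset V'}G_P .
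\end{equation}

Let $v_P$ be the covolume of $(\cZ,M\cap P)\subset\CC$. Then $|G_P|\le Cv_P^{-k/2}$, because $f$ is a cusp form. On isotropic vectors, $|(\cZ,\cdot)|^2$ is proportional to the positive definite majorant defined by $\cZ$. Hence there are $O(Y^{r+4})$ planes with $v_P\le Y$, by \cite{S}. Since $k/2>r+4$, the series converges absolutely and locally uniformly. When $\operatorname{Im}\omega\to\infty$ at the cusp $P_0$, each $v_P$ with $P\ne P_0$ increases to infinity. Therefore $G^0=G-\sum G_P$ is a cusp form.

We exclude it by the size of a Hecke eigenvalue, as in the proofs of Siegel's theorem by Andrianov and Freitag (see \cite{F}). For almost all $p$ the lattices $M_p$ and $L_p$ split as in \S2.3 and have the same summand in $F\otimes\QQ_p$. The operator $T_F$ is self-adjoint on $[F]$. Eliminating it from Lemma \ref{hecke} we get
\begin{equation}\label{eigen}
(T_{V'}-p^2T_E)\,G_{M,L}=a(p)(p+p^{r+2-k})\,G_{M,L},
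\end{equation}
where $T_{V'}$ acts on $M$ and $T_E$ acts on $L$. The map $G\mapsto G^0$ is linear, so the forms $G^0_{M,L}$ also satisfy \eqref{eigen}.

Let $M$ and $L$ run through their orbits under $\Orth(V'\otimes\QQ_p)$ and $\Orth(E\otimes\QQ_p)$. By the finiteness of class numbers, the invariant supremum norm of the cusp form $G^0_{M,L}$ takes finitely many values. Consider \eqref{eigen} for a pair where this norm is largest. The left hand side has $O(p^{r+2})$ terms, counted with multiplicity. By the Rankin--Selberg method, $|a(p)|\ge\frac12p^{(k-1)/2}$ for infinitely many $p$. Since $(k+1)/2>r+2$, the largest norm is zero for a large prime of this kind. This proves \eqref{klingen}.

\smallskip
{\it Step 2. A cut-off function.}
Put $t=Q(w_0)$, $\lambda=(t,0,1)$ and $u_0=\lambda+w_0$. Let $K$ be the image of $U_1\oplus L_1$ under the reflection which interchanges $z_0$ and $u_0$. Then $u_0$ is primitive in $K$ and $\iota_{z_0,u_0}K_{u_0}=L_1$.

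For a locally constant function $\xi$ on $F_\Af$ define, on the tube domain of $V'$,
$$
G(Z)=\int_{[F]}\sum_u\xi(g^{-1}u_F)\,\delta_{gK}(u)\,c((gK)_u)\,e^{2\pi i(u,Z)}\,\overline{c(gL)}\,dg,
$$
where $u_F$ is the projection of $u$ to $F$. Suppose that $\xi$ is the character $e^{2\pi i(\cdot,v)}$ with $v\in F$, defined by means of $\Af/\hat\ZZ=\QQ/\ZZ$. Then $G=G_{M,L}$, where $M$ is the image of $U\oplus K$ under the Eichler transformation which acts as $Z\mapsto Z-v$. Only the values of $\xi$ on a compact subgroup of $F_\Af$ matter, and there every $\xi$ is a finite combination of such characters. So \eqref{klingen} holds for every $\xi$.

Let $\cK\subset\Orth(F_\Af)$ be the common stabilizer of $K$ and $L$. By Witt's theorem $\cK w_0$ is a compact open subset of the sphere $\{Q=t\}\subset F_\Af$. We choose $\xi$ equal on this sphere to the characteristic function of $\cK w_0$, and put
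$$
v_0=\int_{[F]}\sum_{w\in F,\ Q(w)=t}\xi(g^{-1}w)\,dg>0 .
$$
The coefficient $a_G(\lambda)$ of $G$ at $\lambda$ comes from the vectors $u=\lambda+w$ with $Q(w)=t$. They form one $\Orth(F)$-orbit, with stabilizer $\Orth(F')$ where $F'=E'^\perp$. The map $\iota_{z_0,u_0}$ is the identity on $F'$. Unfolding the sum therefore gives
\begin{equation}\label{lhs}
a_G(\lambda)=-v_0\,B_{E'}(L_1,L).
\end{equation}

\smallskip
{\it Step 3. The same coefficient from \eqref{klingen}.}
Let $z$ run over the isotropic lines of $U_{1,\QQ}\oplus E$, and put $P_z=\langle e,z\rangle$. Let $S_z$ be the sum of the $G_P$ over the planes $P\subset V'$ which meet $P_z$ in a line. A plane not containing $e$ meets $e^\perp$ in a line, so it occurs in exactly one $S_z$. The planes containing $e$ contribute only to isotropic indices, whereas $Q(\lambda)=-t$. Hence
$$
a_G(\lambda)=\sum_za_{S_z}(\lambda).
$$

Fix $z$. By Witt's theorem there are coordinates $(b,x,m)$, $x\in E$, on $U_{1,\QQ}\oplus E$ of the same kind as before in which $z$ is spanned by $(1,0,0)$. For $z_0$ we keep the old ones. They identify $z^\perp/z$ with $E\oplus F=V_0$. The map $\iota_{z,u}:u^\perp/u\to V_0$ multiplies the orientation by a sign $\epsilon_z$ which does not depend on $u$, and $\epsilon_{z_0}=-1$. Write $\lambda=(b,x,m)$ in these coordinates, so that $m>0$.

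Let $\Psi$ be a holomorphic function invariant under a lattice in the Heisenberg group of $P_z$. We write its Fourier--Jacobi coefficient of index $m$ along $P_z$ as $\sum_{y\in E}\theta_y(\Psi)(\tau)\,q^{Q(y)/m}\zeta^y$. The map $\Psi\mapsto(\theta_y(\Psi))_y$ is equivariant for the subgroup $\SL_2(\QQ)$ of the Jacobi group, which acts on the target in weight $k-r/2$ through the Weil representation.

We have $S_z=\sum_{l\subset P_z}S_{z,l}$, where $S_{z,l}$ is the sum of the $G_P$ with $l\subset P\ne P_z$. Up to a term of index $0$, $S_{z,l}$ is the isotropic part of the expansion of $G$ at $l$. Let $A\in\SL_2(\QQ)$ move $\QQ e$ to $l$. Then $\theta_y(S_{z,l}|A)$ is the constant term of $\theta_y(G|A)$ for all $y$. By equivariance, $\theta_x(S_{z,l})|A$ is the constant term of $\theta_x(G)|A$. Summing over $l\in\mathbb P^1(\QQ)$, we see that {\it $\theta_x(S_z)$ is the Eisenstein part of the modular form $\theta_x(G)$}.

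For $w\in F$ let $u(w)$ be the isotropic vector in $\lambda+w+z$. Put
$$
\alpha(g,w)=\epsilon_z\,\xi(w)\,\delta_K(u(w))\,c\bigl(g\,\iota_{z,u(w)}K_{u(w)}\bigr)\,\overline{c(gL)} .
$$
As a function of $w$ this is supported on a lattice. It is periodic modulo a sublattice, as one sees from the Eichler transformations which fix $z$ and preserve $K$. So $\alpha$ is a finite sum of products of a function on $[F]$ and a Schwartz--Bruhat function on $F_\Af$. All our constructions with lattices are local, and therefore
$$
\theta_x(G)=\int_{[F]}\sum_{w\in F}\alpha(g,g^{-1}w)\,q^{Q(w)/m}\,dg .
$$

Since $\dim F>4$, the Siegel--Weil theorem \cite{W} applies: the Eisenstein part of a theta-series of $F$ is its average over $[F]$. Hence $\theta_x(S_z)$ is given by the same formula with $\alpha(g,w)$ replaced by
$$
\int_{[F]}\alpha(g,w)\,dg=\epsilon_z\,\xi(w)\,\delta_K(u(w))\,B_E\bigl(\iota_{z,u(w)}K_{u(w)},L\bigr).
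$$
This function is constant on $\cK w_0$ and zero on the rest of the sphere $\{Q=t\}$. Taking the coefficient of $q^{t/m}$ we obtain
\begin{equation}\label{rhs}
a_{S_z}(\lambda)=v_0\,\epsilon_z\,B_E(\iota_{z,u_0}K_{u_0},L).
\end{equation}

\smallskip
{\it Step 4. Comparison.}
The isometry $\gamma_z=\iota_{z,u_0}\iota_{z_0,u_0}^{-1}$ is trivial on $F'$, so it lies in $\Orth(E')$. Its determinant is $-\epsilon_z$. By \eqref{lhs} and \eqref{rhs},
$$
B_{E'}(L_1,L)=\sum_z\det(\gamma_z)B_E(\gamma_zL_1,L).
$$
The complement of $F'$ in $u_0^\perp/u_0$ is identified with $\lambda^\perp\subset U_{1,\QQ}\oplus E$. Denoting a generator of $z$ by the same letter, we have
$$
\iota_{z,u_0}^{-1}(w_0)=-\lambda-\frac{2t}{(z,\lambda)}\,z .
$$
This is a bijection from the isotropic lines $z$ onto the vectors $v\in\lambda^\perp$ with $Q(v)=t$. Its inverse is $v\mapsto\QQ(v+\lambda)$. So the $\gamma_z$ form a system of representatives of $\Orth(E)\backslash\Orth(E')$, and \eqref{step} is proved.
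\end{proof}

\begin{corollary}\label{nonzero}
Let $k\ge8\dim E+8$, and let $\Gamma_L$ be the stabilizer of $L$ in $\Orth(E)$.

{\rm(a)} We have $B_E(L,L)\le\frac87|\Gamma_L|$. If $\Gamma_L\subset\SO(E)$, then $B_E(L,L)\ge\frac67|\Gamma_L|$.

{\rm(b)} Let the lattices $L_i$ have the same intersection with $F$, lie in different $\Orth(E)$-orbits and satisfy $\Gamma_{L_i}\subset\SO(E)$. Then the functions $g\mapsto c(gL_i)$ on $\Orth(F_\Af)$ are linearly independent.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{inner} and Lemma \ref{estimate}, since $\gamma L\cap F=L\cap F$. In (b), the matrix $(B_E(L_i,L_j)/|\Gamma_{L_i}|)$ differs from the identity by a matrix whose absolute column sums are less than $1/7$. So it is invertible.
\end{proof}

\section{Weyl--Kac denominators at the one-dimensional cusps}

\noindent{\bf 4.1. Proof of Theorem \ref{main}.}
We have $n-16\ge2r$. By \cite[Theorem 1.12.4]{N}, the lattice $\ZZ R$ embeds primitively in a positive definite even unimodular lattice $L_0$ of rank $n-16$. Put $L=L_0\oplus E_8\oplus E_8$ and $E=\QQ R$. In the first copy of $E_8$ choose vectors $x_0,x_1$ with $(x_0,x_1)=1$.

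Let $\mu\in\cA_m$. Choose $\ell_0\in L_0$ projecting to $\mu$. Then choose $x_2$ in the second copy of $E_8$ such that $\ell=\ell_0+x_1+x_2$ satisfies $m\,|\,Q(\ell)$.

\begin{lemma}\label{stab}
Let $\ell_1,\ell_2\in L$ have the same projection to $F$ as $\ell$, and let $m\,|\,Q(\ell_i)$. Suppose that $\gamma\in\Orth(E)$ maps $L[\ell_1/m]$ to $L[\ell_2/m]$. Then $\gamma\ell_1-\ell_2\in m\ZZ R$. Moreover $\gamma=w\pi$, where $w\in W(R)$ and $\pi$ is a diagram automorphism which only permutes components of type $E_8$.
\end{lemma}

\begin{proof}
The lattice $\{v\in L[\ell_i/m]\mid(v,x_0)\in\ZZ\}$ is the kernel of $(\cdot,\ell_i):L\to\ZZ/m\ZZ$. Together with $x_0$ it generates $L$. Since $\gamma x_0=x_0$, we get $\gamma L=L$. Modulo $m$, the forms $(\cdot,\gamma\ell_1)$ and $(\cdot,\ell_2)$ have the same kernel and the same value at $x_0$. Hence $\gamma\ell_1-\ell_2\in mL\cap E=m\ZZ R$.

As $\gamma$ preserves $L$ and is trivial on $F$, it acts trivially on $(\ZZ R)^\vee/\ZZ R$. The only diagram automorphisms with this property are the permutations of the components $E_8$.
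\end{proof}

Put $L'=L[\ell/m]$. If $w\pi\in\Gamma_{L'}$, then $w\pi\mu\equiv\mu$ modulo $m\ZZ R$. Both $\mu$ and $\pi\mu$ lie in the open alcove, so $w=1$. Since $\det\pi=1$, Corollary \ref{nonzero} gives
\begin{equation}\label{lower}
\int_{[F]}|c(gL')|^2\,dg\ge\frac67 .
\end{equation}
For $g\in\Orth(F_\Af)$ choose $\ell_g\in gL$ which projects to $\mu$ and is congruent to $g\ell$ modulo $m$. Then $(gL)[\ell_g/m]=gL'$, and by \eqref{FJ} the coefficient of $\phi_m^{gL}$ at $\ell_g$ is $-c(gL')$. To prove (b) we must find $g$ such that $c(gL')\ne0$ and $gL$ has no roots outside $R$.

Let $N(g)$ be the number of such roots. They have the form $x+w$ with $x\in(\ZZ R)^\vee$, $Q(x)<1$ and $0\ne w\in F$. The products of $x$ with the simple roots lie in $\{0,\pm1\}$, so there are at most $3^r$ vectors $x$.

Put $\kappa=(n-r)/2$. By Siegel's theorem, the mean number of vectors $w$ for a given $x$ is the coefficient at $t=1-Q(x)$ of a component of the Eisenstein series of weight $\kappa$ for the Weil representation of $L\cap F$. This representation is unitary. So the usual expansion of the Eisenstein series bounds the coefficient by $(2\pi)^\kappa t^{\kappa-1}\Gamma(\kappa)^{-1}\sum_{j\ge1}j^{1-\kappa}$. Therefore
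$$
\int_{[F]}N(g)\,dg\le2\cdot3^r\,\frac{(2\pi)^\kappa}{\Gamma(\kappa)} .
$$

Now unfold the sum over $w$ in $\int N(g)|c(gL')|^2dg$, for each value of $Q(w)$, as in \eqref{lhs}. This replaces $|c(gL')|^2$ by $B_{E'}(gL',gL')$ with $\dim E'=r+1$. We have $k\ge8(r+1)+8$. By Minkowski's theorem, a finite subgroup of $\mathrm{GL}_{r+1}(\QQ)$ has order at most $(2r+2)!$. So Corollary \ref{nonzero}(a) gives
\begin{equation}\label{upper}
\int_{[F]}N(g)|c(gL')|^2\,dg\le\frac{16}7\,3^r\,(2r+2)!\,\frac{(2\pi)^\kappa}{\Gamma(\kappa)}<\frac67 .
\end{equation}

The last inequality says that $\Gamma(\kappa)/(2\pi)^\kappa>\frac83\,3^r(2r+2)!$. The left hand side increases with $\kappa$ in our range, so we may take $\kappa=\frac{15}2r+16$. For $r=1$ it exceeds $900$, while the right hand side is $192$. In passing from $r$ to $r+1$, the left hand side is multiplied by at least $(\kappa/2\pi)^7\ge(r+2)^7$, and the right hand side by at most $12(r+2)^2$.

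By \eqref{lower} and \eqref{upper} there is $g$ with $N(g)=0$ and $c(gL')\ne0$. This proves (b). Part (a) is the case $m=h(R)$, $\mu=\rho$, combined with Proposition \ref{shape}.

In (c), $\ZZ R$ is the coroot lattice of $\mg$ and $(\ZZ R)^\vee$ is its weight lattice. At any cusp $gL$, the coefficient of index $m$ of the signed sum is anti-invariant under $W\ltimes m\ZZ R$. As in Proposition \ref{shape}, it vanishes for $m<h^\vee$ and has the form $\vartheta_\mg\psi$ for $m=h^\vee$.

Take $m=h^\vee$, and construct $\ell$ as above from the Weyl vector $\mu$ of $\mg$. The Fourier coefficient of the signed sum at $\ell_g$ is
$$
-\sum_{w\in W,\ w\ell\in L}\det(w)\,c\bigl(gL[w\ell/m]\bigr).
$$
The terms belonging to one coset $W(R)w$ are equal. The vector $\mu$ is primitive in the weight lattice, so each $L[w\ell/m]$ meets $F$ in the same lattice $\{v\in L\cap F\mid(v,\ell)\equiv0\bmod m\}$. The stabilizer of $\mu$ in $W\ltimes m\ZZ R$ is trivial, and $R$ has at most one component $E_8$. By Lemma \ref{stab}, the lattices $L[w\ell/m]$ have trivial stabilizers in $\Orth(E)$, and different cosets give different orbits. By Corollary \ref{nonzero}(b) the sum is non-zero for some $g$. Theorem \ref{main} is proved.

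\medskip
\noindent{\bf 4.2. The root system $32A_1$.}
We prove Theorem \ref{complete}(a). The coefficient of the Ikeda lift at $2E_8$ is the first coefficient of the form of weight $17/2$ corresponding to $f$ (see \cite{I1}). It is non-zero by \cite{KZ}, since $L(8,f)\ne0$. Hence $c^+(L_1)\ne0$ for a lattice $L_1\supset2E_8$, that is, for $4E_8$ or $2E_8\oplus D_{16}^+$. In both cases $L_1$ contains $32$ orthogonal roots $\alpha_i$, and it contains
$$
N=\Bigl\{\sum x_i\alpha_i\ \Big|\ x\in D_{32}^+\Bigr\}\cong D_{32}^+(2).
$$
Indeed, $\frac12\sum\alpha_i\in L_1$, because a binary self-dual code contains the word $(1,\dots,1)$.

We claim that $c(M)\ne0$ for some $M\in\cX$ containing $N$. These lattices correspond to the maximal isotropic subspaces $\bar M$ of $N^\vee/N\cong\mathbb F_2^{32}$. A maximal isotropic subspace $X\subset V_0\otimes\QQ_2$ also defines such a subspace $\bar X$, and
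$$
\sigma_X(M)=\sigma_X(N)\,\beta^{\dim(\bar X\cap\bar M)} .
$$
The matrix $(\beta^{\dim(\bar X\cap\bar M)})$ equals $\sum\beta^{16-j}A_j$, where the $A_j$ are the distance matrices of the dual polar graph. By \cite[\S9.4]{BCN},
$$
A_1A_j=(2^{16}-2^{j-1})A_{j-1}+(2^{j+1}-1)A_{j+1}.
$$
So on the eigenspace $A_1=\theta$ the matrix $\sum x^jA_j$ acts by a polynomial $v(x)$ with $v(0)=1$ and
$$
(1-x^2)\,v(2x)=(1+\theta x-2^{16}x^2)\,v(x).
$$
We have $|\beta|=2^{15/2}$. If $v(1/\beta)=0$, then $v(2^j/\beta)=0$ for all $j\ge0$, which is impossible. Thus the matrix is invertible.

The operator $D$ of \S2.1 multiplies $\sigma_X$ by a scalar. This scalar depends only on the family of $X$, which is determined by $\bar X$. So there are numbers $t_M$ with $(D\sigma_X)(L_1)=\sum_{M\supset N}t_M\sigma_X(M)$ for all $X$. Lemma \ref{waves} gives $c^+(L_1)=\sum t_Mc(M)$, and the claim follows.

The lattice $M$ has no roots. Its $2$-neighbour $L=M[\alpha_1]$ contains $N$ and $\alpha_1$, hence all the $\alpha_i$. Since $M$ is a $2$-neighbour of $L$, formula \eqref{FJ} shows that $\phi_2^L\ne0$. By Proposition \ref{shape}, all components of the root system of $L$ have Coxeter number $2$. So this root system is $32A_1$, and $\phi_2^L$ is a multiple of its denominator.

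\medskip
\noindent{\bf 4.3. The Niemeier cusps.}
We prove Theorem \ref{complete}(b). By \cite{G2}, $\phi_h^L$ is a non-zero multiple of $\vartheta_R$, and $Q(\rho)=h(h+1)$. By \eqref{WK} the power $q^{h+1+t(x)}$ occurs in $\vartheta_R$ for every $x\in\ZZ R$, where $t(x)=hQ(x)+(\rho,x)$. The form $\Phi_{12}$ is antisymmetric in $\tau$ and $\omega$, so $\phi^L_{h+1+t(x)}\ne0$. It remains to show that $t$ takes all non-negative integral values.

The function $t$ is additive on orthogonal vectors. On $0$ and on the roots it takes all values in $[0,2h)$ except $h$. It takes the value $h$ at $-\theta-\alpha$, where $\theta$ is a highest root and $\alpha$ is a simple root orthogonal to $\theta$.

Every root is orthogonal to at least $16$ of the $24$ simple roots, and $\theta$ to at least $22$. The Dynkin diagram is bipartite, so at least half of these simple roots are pairwise orthogonal. Hence every value in $[0,2h)$ is taken at a vector $x$ which is orthogonal to eight pairwise orthogonal simple roots $\alpha_1,\dots,\alpha_8$. Then
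$$
t\Bigl(x+\sum_{i=1}^4x_i(\alpha_i-\alpha_{i+4})\Bigr)=t(x)+2h\sum_{i=1}^4x_i^2,
$$
and Lagrange's four square theorem completes the proof.

\end{document}
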